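\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\numberwithin{equation}{section}

\title[Local torus actions and localization of index]{Local torus actions and localization of index\\
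- Bohr-Sommerfeld fibers of almost toric fibrations -}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We localize the Riemann-Roch number by means of locally defined torus actions, which may have different ranks and arbitrary stabilizers. No acyclic compatible system is required, and the index is localized on the set where all local moment maps are integral. As an application we show that the Riemann-Roch number of a closed prequantized almost toric fibration of any dimension is the number of its Bohr-Sommerfeld fibers, each singular one being counted once. Harvey-Lawson singularities are also allowed. The equality fails if hyperbolic singularities are allowed.
\end{abstract}

\maketitle

\section{Introduction}

The Riemann-Roch number $RR(M,L)$ of a closed symplectic manifold $M$ with a prequantizing line bundle $L$ is the index of a Dirac-type operator. If $M$ has a Lagrangian fibration, this index is expected to be localized on the {\it Bohr-Sommerfeld fibers}, those on which $L$ has trivial holonomy, and to be equal to their number. The difficulty lies in the singular fibers.

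Fujita, Furuta and Yoshida \cite{FFY2} proved a localization formula by perturbing the operator along a family of torus bundles. Their input is an {\it acyclic compatible system}: a family of fiberwise operators with zero kernels and non-negative anti-commutators. To obtain one from a torus action, one selects subtori which act locally freely. The selection creates extra points at which the index is localized, and these have to be examined separately. As remarked in \cite[Section~7.2]{FFY2}, the formula therefore does not give the expected localization on lattice points. The equality with the number of Bohr-Sommerfeld fibers was obtained there in dimension four, for elliptic singularities.

In this paper we use the full tori, including their stabilizers. The perturbation is then not invertible along the orbits. What replaces acyclicity is the positivity of its anti-commutator with the Dirac operator, in a form which retains the isotropy weights. The weights allow us to shift the moment map by a small amount, so that the index concentrated on a singular fiber moves to nearby regular fibers. There it is counted by the action coordinates. We need no product decomposition or classification of singular fibers.

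Section~\ref{summary} describes the results and earlier work. In Section~\ref{perturbation} we prove the main estimate, define the local index and obtain the localization formula. In Section~\ref{fibrations} we study torus actions near a singular fiber. In Section~\ref{computation} we compute the local indices and give two counterexamples. Two lemmas of Section~\ref{fibrations} are proved in the appendices.

\section{Summary}\label{summary}

There are two main results.
\begin{enumerate}
\item Let $f:M\to B$ be a proper map, and suppose that commuting torus actions along its fibers are given over open subsets of $B$. Let $Z\subset B$ be the set where all their moment maps are integral. Every compact open subset of $Z$ has a canonical local index. It is additive and satisfies excision, and $\ind(Z)=RR(M,L)$ if $M$ is closed (Theorem~\ref{localization}).
\item Let $f:M^{2n}\to B$ be a closed prequantized Lagrangian fibration with connected fibers, whose local models are products of regular, elliptic, focus-focus and Harvey-Lawson blocks. Let $B_{BS}\subset B$ be the set of Bohr-Sommerfeld points. Then
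\[
RR(M,L)=\#B_{BS},\qquad RR(M,L^{-1})=(-1)^n\,\#(B_{BS}\setminus\partial B)
\]
(Theorem~\ref{main}).
\end{enumerate}

The second result covers all non-degenerate singularities without hyperbolic components. A fiber may contain any number of singular orbits, and the non-splitting condition used in the product decomposition of \cite{Zung} is not assumed. Hyperbolic components cannot be admitted (Example~\ref{hyperbolic}). Nor is it enough to assume that the singular values in the interior of $B$ have codimension two (Example~\ref{ruled}).

The equality $RR(M,L)=\#B_{BS}$ is known for fibrations without singular fibers \cite{Andersen,FFY1,HKY}, for toric manifolds \cite{Danilov}, and for four-dimensional locally toric fibrations \cite[Section~9]{FFY2}. For $K3$ surfaces see \cite{Tyurin,Hattori}. Hamilton, Karshon and Yoshida \cite[Section~1]{HKY} mention the case of elliptic singularities in higher dimensions as a possible extension. Elisha \cite{Elisha} recently proved Ehrhart polynomiality and reciprocity for the affine manifolds with corners which serve as bases in that case. For our fibrations Corollary~\ref{ehrhart} identifies the counting polynomial with the Riemann-Roch polynomial, and it allows singular affine structures.

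For a global torus action, localization on lattice points is due to Fujita \cite{Fujita2}, who also studied the dependence of the index of \cite{FFY2} on the covering \cite{Fujita1}. Our perturbation is a weighted sum of shifts of his orbital Dirac-type operators. On each weight space it is a deformation of the kind used by Tian and Zhang \cite{TZ} and Braverman \cite{Braverman}, and our estimate is a version of that of \cite{TZ} which is uniform in the weight. The role of the isotropy weights and of the shift is modeled on the treatment of singular reduction in \cite{MS,Paradan}. The circle actions near non-degenerate fibers go back to Zung \cite{Zung}. Unlike \cite{FFY2}, we treat only the Clifford module $\wedge^\bullet_\C TM\otimes L$, since the estimate depends on its isotropy weights.

\section{Perturbation and local index}\label{perturbation}

\subsection{Setting}
Let $(M,\omega)$ be a $2n$-dimensional symplectic manifold, possibly non-compact, and $(L,\nabla)$ a Hermitian line bundle with Hermitian connection. We call $L$ {\it prequantizing} if its curvature is $-2\pi i\omega$. This is not assumed before Lemma~\ref{regular}.

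Let $f:M\to B$ be a proper continuous surjection onto a locally compact Hausdorff space, and put $F_b=f^{-1}(b)$. We identify functions on $B$ with their pull-backs. We assume that $B$ has {\it cut-off functions}: if $K$ is compact and $U\supset K$ is open, there is a function $\chi:B\to[0,1]$ which is smooth on $M$, equals $1$ near $K$ and has compact support in $U$. This holds for smooth maps to manifolds with corners and for orbit maps of tori.

\begin{definition}
A {\it torus chart} $(U,G)$ is an open set $U\subset B$ with a unitary action of a compact torus $G$ on $L|_{f^{-1}(U)}$ which preserves $\nabla$, $\omega$ and each $F_b$. We require that the moment map $\mu$, defined by writing the infinitesimal action on sections as
\[
\cL_\xi=-\nabla_{\xi_M}+2\pi i\la\mu,\xi\ra\qquad(\xi\in\g),
\]
be constant on each $F_b$. We write $\Lambda\subset\g^*$ for the weight lattice. A {\it torus atlas} is a family of torus charts whose actions on $L$ commute on the overlaps. Its {\it integral locus} is the closed set
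\[
Z=\{b\in B\mid \mu(b)\in\Lambda\text{ for every chart }(U,G)\text{ with }b\in U\}.
\]
\end{definition}

If $\exp\xi=1$, the holonomy along the loops generated by $\xi$ is $e^{-2\pi i\la\mu,\xi\ra}$. We fix a torus atlas.

\begin{definition}
A {\it datum} $\Phi$ is a finite family $(U_\alpha,G_\alpha)_{\alpha\in A}$ of charts of the atlas, repetitions being allowed. Each chart comes with an inner product identifying $\g_\alpha$ with $\g_\alpha^*$, a {\it shift} $\nu_\alpha\in\g_\alpha^*$, and a function $\rho_\alpha\ge0$ on $B$ which is smooth on $M$ and has compact support in $U_\alpha$.
\end{definition}

For two data we denote by $(1-\tau)\Phi_0+\tau\Phi_1$ their disjoint union, with the functions $\rho_\alpha$ multiplied by $(1-\tau)^{1/4}$ and $\tau^{1/4}$ respectively.

Given $\Phi$, there is a compatible almost complex structure $J$ which is $G_\alpha$-invariant near $\supp\rho_\alpha$ for every $\alpha$. Indeed, take cut-off functions $\chi_\alpha$ for $\supp\rho_\alpha\subset U_\alpha$, and apply successively the operations
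\[
g\mapsto(1-\chi_\alpha)g+\chi_\alpha\int_{G_\alpha}k^*g\,dk
\]
to a Riemannian metric. Each operation preserves the invariance already obtained. Polar decomposition then gives $J$. Since invariant metrics form a convex set, any two such $J$ are homotopic.

We use the metric $\omega(\cdot,J\cdot)$. Put $W=\wedge^\bullet_\C TM\otimes L$ and $c(u)=u\wedge{}-u\llcorner$. Let $\nabla$ also denote the Clifford connection determined by $J$ and $L$, and let $D$ be its Dirac operator. Near $\supp\rho_\alpha$ the action on $\Gamma(W)$ is
\begin{equation}\label{lie}
\cL_\xi=-\nabla_{\xi_M}+2\pi i\la\mu_\alpha,\xi\ra+m(\xi).
\end{equation}
Here $m(\xi)$ is a skew-Hermitian endomorphism of $\wedge^\bullet_\C TM$ which depends linearly on the germ of $\xi_M$. At a zero of $\xi_M$ it is the isotropy action. For $t\ge0$ we put
\[
D_t=D+t\sum_{\alpha\in A}\rho_\alpha^4\sum_{e}i\,c(e_M)\Bigl(\la\mu_\alpha-\nu_\alpha,e\ra-\frac1{2\pi i}\cL_e\Bigr),
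\]
where $e$ runs over an orthonormal basis of $\g_\alpha$. This operator is odd and formally self-adjoint. Its symbol is $c$ composed with the positive definite map $u\mapsto u+\frac{t}{2\pi}\sum\rho_\alpha^4\la u,e_M\ra e_M$, so it is elliptic. For a cut-off function $\chi$ we have $[D_t,\chi]=c(d\chi)$.

\subsection{An estimate for the perturbed operator}
For $x\in M$ put $A(x)=\{\alpha\mid\rho_\alpha(x)>0\}$ and $\g(x)=\bigoplus_{\alpha\in A(x)}\g_\alpha$. Suppose that $\xi\in\g(x)$ and $\xi_M(x)=0$. Let $2\pi ia_1,\dots,2\pi ia_n$ be the eigenvalues of the isotropy action of $\xi$ on $(T_xM,J)$, and put
\[
w_x(\xi)=\sum_j\max(a_j,0).
\]
This number does not depend on $J$.

\begin{definition}
A {\it momentum} at $x$ is a family $p=(p_\alpha)_{\alpha\in A(x)}$ with $p_\alpha\in\mu_\alpha(x)+\Lambda_\alpha$, such that $\la p,\zeta\ra=0$ whenever $\zeta\in\g(x)$ and $\zeta_M$ vanishes near $x$. The pair $(x,p)$ is {\it characteristic} if $\xi=\bigl(\rho_\alpha(x)^4(p_\alpha-\nu_\alpha)\bigr)_\alpha$ satisfies
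\begin{equation}\label{char}
\xi_M(x)=0,\qquad \la p,\xi\ra+w_x(\xi)\le0 .
\end{equation}
In that case we also call $f(x)$ a characteristic point.
\end{definition}

By a {\it family} of data we mean one parametrized by a compact interval, with fixed charts and inner products, in which $\nu_\alpha$, $\rho_\alpha$ and $J$ vary continuously in the $C^\infty$ topology. We require that $\supp\rho_\alpha$ stay in a fixed compact subset of $U_\alpha$, and that $J$ be $G_\alpha$-invariant over a fixed neighborhood of this subset.

\begin{theorem}\label{estimate}
Let $K\subset B$ be a compact set without characteristic points. There are a neighborhood $K'$ of $K$ and a constant $C$ such that
\[
\|s\|_{f^{-1}(K')}\le Ct^{-1/2}\bigl(\|D_ts\|+\|s\|\bigr)
\]
for all $t\ge C$ and all $s\in L^2(W)$ with $D_ts\in L^2(W)$. This holds uniformly in a family without characteristic points in $K$.
\end{theorem}

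\begin{proposition}\label{key}
A non-characteristic point $b$ has a neighborhood $U$ such that $t\|s\|^2\le C\|D_ts\|^2$ for all large $t$ and all smooth $s$ with compact support in $f^{-1}(U)$. This holds uniformly in a family for which $b$ is non-characteristic.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{estimate} assuming Proposition~\ref{key}]
Take finitely many cut-off functions $\chi_k$, each supported in such a set $U$, with $\sum\chi_k\ge1$ near $K$. By elliptic regularity and approximation, Proposition~\ref{key} applies to $\chi_ks$. Now use $D_t\chi_ks=\chi_kD_ts+c(d\chi_k)s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
After shrinking $U$ and discarding the charts whose $\rho_\alpha$ vanishes near $b$, we may assume that $\prod_\alpha G_\alpha$ acts on $W$ over a neighborhood of the compact set $\overline U$ and commutes with $D_t$. Hence we may assume that $s$ has a single weight $\lambda=(\lambda_\alpha)$. All constants below are independent of $\lambda$. Put
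\[
p_\alpha=\mu_\alpha-\lambda_\alpha,\qquad \xi_\alpha=\rho_\alpha^4(p_\alpha-\nu_\alpha),\qquad h=\sum_\alpha\rho_\alpha^4|p_\alpha|^2,
\]
and let $X$ be the vector field $x\mapsto\xi(x)_M(x)$. Differentiation gives
\begin{equation}\label{bounds}
|\xi_\alpha|+|d\xi_\alpha|\le C\rho_\alpha(1+h)^{1/2},\qquad|\nabla d\xi_\alpha|\le C(1+h)^{1/2}.
\end{equation}
On sections of weight $\lambda$ we have $D_t=D+it\,c(X)$, and \eqref{lie} gives
\begin{equation}\label{square}
\begin{split}
D_t^2&=D^2+t^2|X|^2+t\bigl(4\pi\la p,\xi\ra+E\bigr),\\
E&=-2i\,m(\xi)+i\sum_jc(e_j)c(\nabla_{e_j}X)
\end{split}
\end{equation}
for an orthonormal frame $\{e_j\}$. Since $\xi$ is invariant, $\Div X=0$ and $E$ is Hermitian. Let $\|\cdot\|_1$ be the trace norm, and put
\[
V=4\pi\la p,\xi\ra+\|\nabla X\|_1+(\text{the least eigenvalue of }E).
\]
By \eqref{bounds} we have $V\ge4\pi h-C(1+h)^{1/2}$.

\smallskip\noindent
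{\it Step 1. If $X(x)=0$, then $V\ge4\pi(\la p,\xi\ra+w_x(\xi))$ at $x$.}
At $x$ we have $\nabla X=S+S'$, where $S$ is the isotropy action of $\xi(x)$ and $S'(u)=(d\xi(u))_M(x)$. The generating vectors of the action and the components of $d\xi$ are invariant under this isotropy action. So $S'$ takes values in $\ker S$ and vanishes on $(\ker S)^\perp$. Hence
\[
\|\nabla X\|_1=4\pi\sum_j|a_j|+\|S'\|_1 .
\]
By singular value decomposition the contribution of $S'$ to $E$ has norm at most $\|S'\|_1$. Let $\{v_j\}$ be a unitary eigenbasis of $S$, and let $N_j$ be the projection $v_j\wedge v_j\llcorner$. Then $m(\xi)=2\pi i\sum a_jN_j$ and $c(v_j)c(Jv_j)=i(2N_j-1)$. The remaining part of $E$ is therefore
\[
4\pi\sum_j a_jN_j-4\pi\sum_j a_j(2N_j-1)=4\pi\sum_ja_j(1-N_j)\ge4\pi\sum_j\min(a_j,0).
\]
Adding these terms proves the assertion.

\smallskip\noindent
{\it Step 2. After shrinking $U$, there is $\delta>0$ such that}
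\begin{equation}\label{pointwise}
V+\delta^{-1}|X|^2\ge\delta(1+h)
\end{equation}
{\it at every point where some smooth section of weight $\lambda$ is non-zero.}
Otherwise \eqref{pointwise} fails with $\delta=1/k$ for a weight $\lambda_k$ and such a point $x_k$, and we may assume $x_k\to x\in F_b$. In a family we also let the parameters converge. The lower bound on $V$ shows that $h$ is bounded along the sequence. Hence $X\to0$ and $\limsup V\le0$.

For $\alpha\in A(x)$ the $p_\alpha$ are bounded, so we may assume that they converge. By \eqref{lie} the limit $p$ is a momentum at $x$. For $\alpha\notin A(x)$, \eqref{bounds} gives $\xi_\alpha\to0$ and $d\xi_\alpha\to0$, while $\la p_\alpha,\xi_\alpha\ra\ge-\rho_\alpha^4|\nu_\alpha|^2/4\to0$. Step 1, applied to the charts in $A(x)$, shows that $(x,p)$ is characteristic. This is a contradiction.

\smallskip\noindent
{\it Step 3.} For $0<\eta<1$ and an endomorphism $S$ put $\psi(S)=S^*(SS^*+\eta^2)^{-1/2}$. This is a block of the function $\tau(\tau^2+\eta^2)^{-1/2}$ of the symmetric operator $\bigl(\begin{smallmatrix}0&S\\S^*&0\end{smallmatrix}\bigr)$. So $\psi$ is smooth, its values have operator norm at most $1$, and it is $\eta^{-1}$-Lipschitz for the Hilbert-Schmidt norm. Moreover $\operatorname{tr}(\psi(S)S)\ge\|S\|_1-2n\eta$. By \eqref{bounds}, the vector field $X'=(1-\eta)\psi(\nabla X)X$ satisfies
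\[
\Div X'\ge\|\nabla X\|_1-C\eta(1+h)-C\eta^{-1}(1+h)^{1/2}|X|,
\]
with $C$ independent of $\eta$. Partial integration gives
\[
t\int(\Div X')|s|^2=-2t\Re\int(\nabla_{X'}s,s)\le\|\nabla s\|^2+(1-\eta)t^2\int|X|^2|s|^2 .
\]
The Lichnerowicz formula gives $\|Ds\|^2\ge\|\nabla s\|^2-C\|s\|^2$. We insert these in \eqref{square} and absorb the term linear in $|X|$ to get
\[
\|D_ts\|^2\ge\int\Bigl(\frac\eta2t^2|X|^2+tV-(C\eta t+C_\eta)(1+h)\Bigr)|s|^2 .
\]
Fix $\eta$ with $C\eta\le\delta/2$. For large $t$ the right side is at least $\frac{\delta t}4\|s\|^2$ by \eqref{pointwise}.
\end{proof}

\subsection{Definition of the local index}
We make $D_t$ an odd self-adjoint operator by taking the closure of its even-to-odd part on compactly supported sections, together with the adjoint of this closure. Let $\gamma$ be the grading and put
\[
R_t=(D_t+i)^{-1},\qquad\Gamma_t=\gamma(D_t-i)(D_t+i)^{-1}=\gamma-2i\gamma R_t .
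\]
Then $\Gamma_t$ is a self-adjoint involution.

Let $O\subset B$ be a relatively compact open set with no characteristic point on $\partial O$, and let $1_O$ be its indicator function. Take a cut-off function $\chi$ for $\overline O$ such that $\supp\chi\setminus O$ lies in the neighborhood of $\partial O$ given by Theorem~\ref{estimate}. Then the operators
\[
(\chi-1_O)R_t,\qquad R_t(\chi-1_O),\qquad[\chi,R_t]=R_tc(d\chi)R_t
\]
have norm $O(t^{-1/2})$, and hence so has $[1_O,\Gamma_t]$. Thus $\Gamma_{t,O}=1_O\Gamma_t1_O$, acting on $1_OL^2(W)$, is self-adjoint and its square tends to $1$ in norm. By Rellich's lemma $\Gamma_{t,O}-\gamma$ is compact.

\begin{definition}
Let $\Pi$ and $\Pi_t$ be the positive spectral projections of $\gamma$ and $\Gamma_{t,O}$ on $1_OL^2(W)$. For large $t$ we define $\ind(O,\Phi)$ to be the index of the Fredholm operator $\Pi_t:\operatorname{im}\Pi\to\operatorname{im}\Pi_t$.
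\end{definition}

\begin{proposition}\label{properties}
The integer $\ind(O,\Phi)$ is independent of $J$ and of large $t$, and has the following properties.
\begin{enumerate}
\item It depends only on the data over a neighborhood of $\overline O$.
\item It is constant in a family without characteristic points on $\partial O$.
\item If disjoint open sets $O_1,\dots,O_k\subset O$ contain all characteristic points in $O$, then $\ind(O,\Phi)=\sum_j\ind(O_j,\Phi)$. The case $k=0$ is allowed.
\item If $M$ is closed, then $\ind(B,\Phi)=\ind D=RR(M,L)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The integer does not change when $\Gamma_{t,O}$ moves along a norm-continuous path of invertible self-adjoint compact perturbations of $\gamma$. Let $D',D''$ be two of our operators, on manifolds and bundles identified unitarily near $\supp\chi$, and let $R',R''$ be their resolvents. Then
\[
\chi R'-R''\chi=R''c(d\chi)R'+R''(D''-D')\chi R' .
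\]
The first term on the right is uniformly small for large $t$. The second tends to zero when the coefficients of $D''$ tend to those of $D'$, because $\chi R'$ is bounded into the Sobolev space $L^2_1$. Multiplying by $1_O$ on both sides, we obtain (1), and also that the integer is locally constant in $t$ and in the parameter of a family. This proves the first assertion and (2).

In (3), Theorem~\ref{estimate} for $\overline O\setminus\bigcup O_j$ and the commutator estimate for each $O_j$ show that $1_OR_t1_O-\sum_j1_{O_j}R_t1_{O_j}\to0$ in norm. The formula follows. In (4), both $\gamma$ and $\Gamma_t$ preserve the eigenspaces of $D_t^2$. They have trace zero on those with non-zero eigenvalue, and $\Gamma_t=-\gamma$ on the kernel. So $\ind(B,\Phi)=\ind D_t=\ind D$.
\end{proof}

\subsection{Localization formula}
Call $\Phi$ {\it unshifted} if all $\nu_\alpha$ are zero. In this case every momentum satisfies
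\[
\la p,\xi\ra=\sum_\alpha\rho_\alpha^4|p_\alpha|^2\ge d_\Phi:=\sum_\alpha\rho_\alpha^4\dist(\mu_\alpha,\Lambda_\alpha)^2 .
\]
So there are no characteristic points where $d_\Phi>0$. For any compact set disjoint from $Z$ there is an unshifted datum with $d_\Phi>0$ on that set.

Let $K$ be a compact and open subset of $Z$. Choose a relatively compact open set $O\supset K$ with $\overline O\cap Z=K$, and an unshifted datum with $d_\Phi>0$ on $\partial O$. We define the {\it local index} of $K$ by $\ind(K,L)=\ind(O,\Phi)$.

\begin{theorem}[Localization formula]\label{localization}
The integer $\ind(K,L)$ is independent of the choices, and depends only on the data over an arbitrarily small neighborhood of $K$. It is additive under disjoint unions. If a larger atlas has integral locus $Z'$, then $\ind(K,L)$ equals the local index of $K\cap Z'$ for that atlas. If $M$ is closed, then
\[
RR(M,L)=\ind(Z,L).
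\]
\end{theorem}

\begin{proof}
Two data for the same $O$ are joined by $(1-\tau)\Phi_0+\tau\Phi_1$, so Proposition~\ref{properties}(2) applies. For two sets $O,O'$, take $d_\Phi>0$ on $(\overline O\cup\overline{O'})\setminus(O\cap O')$, and compare both with $O\cap O'$ by Proposition~\ref{properties}(3). Additivity follows in the same way. A pair $(O,\Phi)$ for $K$ also serves for $K\cap Z'$. The remaining assertions are Proposition~\ref{properties}(1) and (4).
\end{proof}

We need the following shifted form of \cite[Theorem~6.11]{FFY1}.

\begin{lemma}\label{regular}
Suppose that $L$ is prequantizing. Let $(U,T^n)$ be a chart on which $T^n$ acts freely, with the fibers of $f$ as orbits and with moment map $I$. Consider the datum consisting of this chart, with shift $\nu$ and $\rho=1$ on an open set. The characteristic points in that set are the solutions of $I\in\nu+\Z^n$, and a small neighborhood of each has index $1$. For $L^{-1}$ with shift $-\nu$ the same holds with index $(-1)^n$.
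\end{lemma}

\begin{proof}
Since the action is free, \eqref{char} means $p=\nu$. Consider the standard fibration $T^{2n}\to T^n$, where $T^{2n}$ is a product of prequantized tori of area one. Use charts for the fiberwise $T^n$-action, all with the given inner product and shift, and with $\sum\rho_\alpha^4=1$. This datum has exactly one characteristic point. Action-angle coordinates identify a neighborhood of its fiber with a neighborhood of ours. They also identify the line bundles, which have the same curvature and holonomy. By Proposition~\ref{properties} the index is $RR(T^{2n},L^{\pm1})=(\pm1)^n$.
\end{proof}

\section{Lagrangian fibrations of torus type}\label{fibrations}

\subsection{Local models}
We use the following {\it blocks}, each with the symplectic form $\frac i2\sum dz_j\wedge d\bar z_j$.
\begin{itemize}
\item[$(E)$] The map $\C\to[0,\infty)$, $u\mapsto|u|^2$.
\item[$(H_m)$] For $m=0,1,2$ and $P=z_0\cdots z_m$, the map $\C^{m+1}\to\R^{m+1}$,
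\[
z\mapsto(\Im P,\ |z_1|^2-|z_0|^2,\dots,|z_m|^2-|z_0|^2).
\]
\end{itemize}
The block $E$ is elliptic, $H_0$ is regular, and $H_1$ is the focus-focus singularity. The block $H_2$ is the Harvey-Lawson singularity, which is degenerate. It occurs at the positive vertices of \cite{CM}.

\begin{definition}
Let $B$ be an $n$-dimensional manifold with corners. A smooth proper surjection $f:(M,\omega)\to B$ with connected fibers is a {\it Lagrangian fibration of torus type} if, for every $x\in M$, it is a product of blocks in some Darboux chart centered at $x$ and some chart with corners centered at $f(x)$.
\end{definition}

Without $H_2$ these are the almost toric fibrations \cite{Symington}. Their local models are the normal forms of the non-degenerate singularities without hyperbolic components (see \cite{MZ}). The locally toric fibrations of \cite{FFY2} use only $E$ and $H_0$.

From now on $f$ is of torus type and $L$ is prequantizing. A point $b$ is {\it Bohr-Sommerfeld} if the holonomy of $L$ along every piecewise smooth loop in $F_b$ is trivial. Our conventions give $d\la\mu,\xi\ra=\iota_{\xi_M}\omega$. A torus action over a connected open set $U$ whose Hamiltonians are smooth functions on $U$ lifts to $L$, after a constant is added to the moment map. We use the atlas of all these charts. Its integral locus $Z$ contains the set $B_{BS}$ of Bohr-Sommerfeld points.

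In the block $H_m$, the function $P$ and the differences $|z_j|^2-|z_0|^2$ identify the quotient of $\C^{m+1}$ by the torus $\{t\in T^{m+1}\mid\prod t_j=1\}$ with $\C\times\R^m$. The critical points are those where at least two $z_j$ vanish. In particular $f$ is open. A {\it box} is the subset of a local model which lies over a small neighborhood of the origin and satisfies $|\Re P|<\delta$ in each block $H_m$. The boxes form a neighborhood basis of their center, and their fibers are path connected.

We call the functions $|u|^2$ and $|z_j|^2-|z_k|^2$ ($j\ne k$, in one block) the {\it wall functions} of the box. They are smooth functions on an open subset of $B$, with non-zero differentials. Some wall function vanishes at each critical point of the box. Hence the union of the regular fibers is dense in $M$.

\subsection{Torus actions near a singular fiber}\label{structure}
For a one-form $\beta$ on an open subset of $B$, define $X_\beta$ by $\iota_{X_\beta}\omega=f^*\beta$, and let $\phi_\beta$ be its time-one map. These maps preserve the fibers, commute with each other, and act transitively on each regular fiber. By density we obtain:
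\begin{equation}\label{rigid}
\begin{gathered}
\text{if $\phi_\beta$ has a fixed point in each fiber over an open set,}\\
\text{then it is the identity over that set.}
\end{gathered}
\end{equation}
In particular each wall function of a box centered on $F_b$ generates a circle action over a neighborhood of $b$.

\begin{lemma}\label{stabilizer}
Let $x$ be a point of a box. Let $H$ be a smooth function on $B$ near $f(x)$ whose flow is contained in a torus action, and suppose $X_{dH}(x)=0$. Then $X_{dH}=X_{dQ}$ near $x$, where $Q$ is a linear combination of wall functions of the box which involves only coordinates vanishing at $x$. If $dH=0$ at $f(x)$, then $Q=0$.
\end{lemma}

\begin{proof}
Write $H=\ell+H'$, where $\ell$ is linear in the components of the model and $dH'=0$ at $f(x)$. Then $X_{d\ell}(x)=0$. So $\ell$ has no terms from the blocks in which $x$ is regular. In the other blocks $H_m$ we have $dP=0$ at $x$. Hence $\ell=Q+\ell'$, where $Q$ is as in the statement and $\ell'$ is a combination of the functions $\Im P$ of these blocks.

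Let $N$ be the span of the coordinate axes which belong to the singular blocks and whose coordinates vanish at $x$. The linearization of $X_{d\ell'}$ at $x$ acts on $N$ only. It has real eigenvalues, since the Hessian of $\Im P$ is zero or that of a function $\Im(az_jz_k)$. The linearization of $X_{dH'}$ acts on $N^\perp$ only. It has square zero, since it vanishes on $\ker df$ and takes values in $\ker df$.

So the linearization of $X_{dH}-X_{dQ}$ has real eigenvalues. This vector field belongs to a torus action, so it is a Killing field for some metric. Its linearization is therefore zero, and it vanishes near $x$.
\end{proof}

Fix $b\in Z$ with $F_b$ singular, and cover $F_b$ by finitely many boxes centered on it. Their wall functions generate an effective action of a non-trivial torus $G$ over a connected neighborhood of $b$. Since $b\in Z$, we can lift it to $L$ so that $\mu(b)=0$. The wall functions are then linear functions of $\mu$. By the last assertion of Lemma~\ref{stabilizer}, $d\mu:T_bB\to\g^*$ is surjective. The elliptic wall functions of any one box define the faces of $B$ at $b$. Hence $\mu$ extends to coordinates $(\mu,y)$ on a convex neighborhood
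\[
U=\{(\mu,y)\mid\mu\in\cC,\ |\mu|<r,\ |y|<r\}
\]
of $b=(0,0)$, where $\cC\subset\g^*$ is the cone on which the elliptic wall functions are non-negative. We take $r$ so small that the boxes cover $f^{-1}(U)$ and the non-zero elements of $\Lambda$ have length greater than $4r$. Then $Z\cap U\subset\{\mu=0\}$.

Remove from $\cC$ the hyperplanes defined by all the wall functions, and choose a component $\cC_0$ of the remainder. It is an open convex cone. The convex set
\[
\Omega=\{(\mu,y)\in U\mid\mu\in\cC_0\}
\]
consists of regular values. By the Arnold-Liouville theorem it carries a chart $(\Omega,T^n)$ as in Lemma~\ref{regular}. Its moment map $I:\Omega\to\R^n$ is a local diffeomorphism.

Over $\Omega$, any other chart $(U_\alpha,G_\alpha)$ acts through $T^n$, by a locally constant map $\iota_\alpha:\g_\alpha\to\R^n$. Comparing holonomies gives $\iota_\alpha^*(I+\Z^n)\subset\mu_\alpha+\Lambda_\alpha$. A convex subset of $U$ meets $\Omega$ in a connected set. So {\it $\iota_\alpha$ takes only finitely many values on the part of $\Omega$ lying in a compact subset of $U\cap U_\alpha$}. For the chart $(U,G)$ we write $\iota$ for this map, which is constant and injective.

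The next two lemmas are proved in Appendices~\ref{appA} and~\ref{appB}.

\begin{lemma}\label{limit}
The limit $I(b)=\lim_{\Omega\ni b'\to b}I(b')$ exists. It lies in $\Z^n$ if and only if $b$ is Bohr-Sommerfeld.
\end{lemma}

\begin{lemma}\label{countable}
The set $Z$ is countable. In particular its compact open subsets form a basis of its topology.
\end{lemma}

\section{Local indices of singular fibers}\label{computation}

\subsection{Computation}
We keep the notation of Subsection~\ref{structure}. Fix a unit vector $v\in\cC_0$ and a vector $\tilde v\in\R^n$ with $\iota^*\tilde v=v$. Call a relatively compact open subset $Y$ of $\{|y|<r\}$ {\it isolating} if $\{0\}\times\partial Y$ does not meet $Z$, and put $K_Y=Z\cap(\{0\}\times Y)$. Every compact open subset of $Z\cap U$ has this form.

\begin{proposition}\label{shift}
Let $Y$ be isolating. For all small $\epsilon>0$ we have
\begin{equation}\label{count}
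\ind(K_Y,L)=\#\{y\in Y\mid I(\epsilon v,y)\in\epsilon\tilde v+\Z^n\}.
\end{equation}
For $y\in\partial Y$, the distance from $I(\epsilon v,y)$ to $\Z^n$ has a positive lower bound independent of $\epsilon$. Moreover $\ind(K_Y,L^{-1})$ is $(-1)^n\ind(K_Y,L)$ if $b\notin\partial B$, and is zero if $b\in\partial B$.
\end{proposition}

\begin{proof}
Put $O=\{(\mu,y)\in U\mid|\mu|<r/2,\ y\in Y\}$. Take an unshifted datum $\Phi'$ with $d_{\Phi'}\ge\delta>0$ on $\partial O$. We write $h'=\sum\rho_\alpha^4|p_\alpha|^2$ for the sum over its charts. Let $\Phi_\epsilon$ be obtained by adding the chart $(U,G)$, indexed by $0$, with shift $\epsilon v$ and with $\rho_0^4$ equal to a constant $R$ near $\overline O$.

Fix $\kappa>0$ such that the closed ball of radius $\kappa$ about $v$ lies in $\cC_0$. The constants $C_1,C_2$ below are independent of $R$ and $\epsilon$. We choose $R$ with $R\kappa^2>\max(C_1^2,C_2)$, and then take $\epsilon$ small.

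\smallskip\noindent
{\it Step 1. The shift does not change the index.}
Let $(x,p)$ be characteristic for $\Phi_\epsilon$, with $f(x)\in\overline O$. Since $w_x\ge0$, we have
\[
\la p,\xi\ra=h'+R\la p_0,p_0-\epsilon v\ra\le0 .
\]
So $|p_0|\le\epsilon$ and $h'\le R\epsilon^2/4$. For small $\epsilon\ge0$ this implies $p_0=\mu(x)$ and $f(x)\notin\partial O$. Hence $\ind(K_Y,L)=\ind(O,\Phi_0)=\ind(O,\Phi_\epsilon)$.

\smallskip\noindent
{\it Step 2. For $\epsilon>0$ the characteristic points in $O$ lie in}
\[
O_\epsilon=\{|\mu-\epsilon v|<\kappa\epsilon\}\times Y,
\]
{\it whose closure is a compact subset of $\Omega$.}
Let $(x,p)$ be as above. By Lemma~\ref{stabilizer} there is $\zeta\in\g$ with $\xi_M=\zeta_M$ near $x$, such that $\la\mu,\zeta\ra=\sum q_j|z_j|^2$ involves only coordinates vanishing at $x$. Here we include the elliptic coordinates among the $z_j$. Since $p$ is a momentum,
\[
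\la p,\xi\ra=\la p_0,\zeta\ra=\la\mu(x),\zeta\ra=0 .
\]
So \eqref{char} gives $w_x(\zeta)=0$. The function $q|z|^2$ generates the rotation with eigenvalue $-2iq$, so this means that all $q_j\ge0$. In each block $H_m$ the $q_j$ have sum zero, and hence vanish. Thus $\la\mu,\zeta\ra$ is a non-negative combination of elliptic wall functions. It follows that $\la v,\zeta\ra\ge0$, and
\begin{equation}\label{sign}
\la p_0-\epsilon v,\zeta\ra\le0 .
\end{equation}

Put $\zeta'=\zeta-R(p_0-\epsilon v)\in\g$. Near $x$ it generates the same vector field as the part $(\rho_\alpha(x)^4p_\alpha)_\alpha$ of $\xi$ coming from $\Phi'$. A non-zero element of $\g$ generates a vector field with nowhere vanishing one-jet, because the action is effective. By compactness of $f^{-1}(\overline O)$ we get $|\zeta'|\le C_1\sqrt{h'}$. By \eqref{sign},
\[
R|p_0-\epsilon v|^2=\la p_0-\epsilon v,\zeta-\zeta'\ra\le|p_0-\epsilon v|\,|\zeta'| .
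\]
Therefore $|p_0-\epsilon v|\le C_1R^{-1/2}\epsilon<\kappa\epsilon$, as asserted. By Proposition~\ref{properties}(3), $\ind(K_Y,L)=\ind(O_\epsilon,\Phi_\epsilon)$.

\smallskip\noindent
{\it Step 3. Deformation to the full torus.}
Let $\Psi$ consist of the chart $(\Omega,T^n)$, with shift $\epsilon\tilde v$ and $\rho=1$ near $\overline{O_\epsilon}$. Consider $(1-\tau)\Phi_\epsilon+\tau\Psi$ for $0<\tau\le1$. A momentum over $\overline{O_\epsilon}$ is determined by its component $\hat p\in I+\Z^n$, through $p_0=\iota^*\hat p$ and $p_\alpha=\iota_\alpha^*\hat p$. Since $T^n$ acts freely, the image of $\xi$ in $\R^n$ is zero at a characteristic pair. Pairing this image with $\hat p-\epsilon\tilde v$ gives
\begin{equation}\label{pair}
(1-\tau)\Theta+\tau|\hat p-\epsilon\tilde v|^2=0,
\end{equation}
where
\[
\Theta=\sum_\alpha\rho_\alpha^4\la\iota_\alpha^*\hat p,\iota_\alpha^*(\hat p-\epsilon\tilde v)\ra+R|\iota^*\hat p-\epsilon v|^2
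\ge\frac{h'}2-C_2\epsilon^2+R|\iota^*\hat p-\epsilon v|^2 .
\]
Here we used that the $\iota_\alpha$ take finitely many values. On $\partial O_\epsilon$ we have $h'\ge\delta$ or $|\iota^*\hat p-\epsilon v|\ge\kappa\epsilon$, so $\Theta>0$ there. This also implies $\hat p\ne\epsilon\tilde v$, so \eqref{pair} has no solution on $\partial O_\epsilon$. Hence $\ind(O_\epsilon,\Phi_\epsilon)=\ind(O_\epsilon,\Psi)$, and Lemma~\ref{regular} gives \eqref{count}. The lower bound on $\partial Y$ follows from $\delta\le h'\le C|\hat p|^2$.

\smallskip\noindent
{\it Step 4. The bundle $L^{-1}$.}
Now the moment maps change sign, and $p_0=-\mu(x)$ in Step 1. If $b\in\partial B$, keep the shift $\epsilon v$. Step 2 gives $-\mu(x)\in\cC_0$ at a characteristic pair. This is impossible, since an elliptic wall function is non-negative on $\cC$ and positive on $\cC_0$. So the index is zero.

If $b\notin\partial B$, use the shifts $-\epsilon v$ and $-\epsilon\tilde v$. There are no elliptic blocks, so $\zeta=0$ in Step 2, and Steps 1--3 remain valid. They give the same set of points, each with index $(-1)^n$.
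\end{proof}

\begin{proposition}\label{value}
Let $b\in Z$. For every sufficiently small compact open neighborhood $K$ of $b$ in $Z$, the index $\ind(K,L)$ is $1$ if $b$ is Bohr-Sommerfeld, and $0$ otherwise.
\end{proposition}

\begin{proof}
If $F_b$ is regular, this is Lemma~\ref{regular} with $\nu=0$. Suppose that $F_b$ is singular. If $b$ is not Bohr-Sommerfeld, Lemma~\ref{limit} shows that the set in \eqref{count} is empty for small $Y$ and $\epsilon$.

If $b$ is Bohr-Sommerfeld, we change the lift of $T^n$ so that $I(b)=0$. Then $\iota^*I=\mu$, and
\[
\varphi_\epsilon(y)=I(\epsilon v,y)-\epsilon\tilde v
\]
is a local diffeomorphism into $\ker\iota^*$ which tends to $0$ as $(\epsilon,y)\to0$. For a small isolating $Y\ni0$, the formula \eqref{count} counts the zeros of $\varphi_\epsilon$ in $Y$.

By Proposition~\ref{shift} there is an open ball $\Delta\subset\ker\iota^*$ about $0$ which is disjoint from $\varphi_\epsilon(\partial Y)$ for all small $\epsilon$. So $\varphi_\epsilon:Y\cap\varphi_\epsilon^{-1}(\Delta)\to\Delta$ is a proper local diffeomorphism, and hence a trivial covering. Choose a connected neighborhood $Y'\subset Y$ of $0$ with $\varphi_\epsilon(Y')\subset\Delta$ for all small $\epsilon$. It lies in a single sheet. Thus $\varphi_\epsilon$ has at least one zero in $Y$ and at most one in $Y'$.

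The first conclusion also applies to any isolating $Y''$ with $0\in Y''\subset Y'$. So $\varphi_\epsilon$ has exactly one zero in such a $Y''$ for small $\epsilon$, and $\ind(K_{Y''},L)=1$.
\end{proof}

\subsection{Bohr-Sommerfeld fibers and the Riemann-Roch number}

\begin{theorem}\label{main}
Let $f:(M^{2n},\omega)\to B$ be a Lagrangian fibration of torus type with prequantizing line bundle $L$. Then $B_{BS}$ is closed and discrete, and $\ind(K,L)=\#(K\cap B_{BS})$ for every compact open subset $K$ of $Z$. If $M$ is closed, then
\[
RR(M,L)=\#B_{BS},\qquad RR(M,L^{-1})=(-1)^n\,\#(B_{BS}\setminus\partial B).
\]
\end{theorem}

\begin{proof}
For $b\in Z$ take a compact open neighborhood $N_b$ in $Z$ such that Proposition~\ref{value} holds whenever $b\in K\subset N_b$. If a compact open $K\subset N_b$ does not contain $b$, then
\[
\ind(K,L)=\ind(N_b,L)-\ind(N_b\setminus K,L)=0 .
\]
By Lemma~\ref{countable} and Proposition~\ref{value}, $N_b\setminus\{b\}$ therefore contains no Bohr-Sommerfeld point. So $B_{BS}$ is closed and discrete, and the formula for $\ind(K,L)$ holds for all compact open $K\subset N_b$. Any compact open subset of $Z$ is a finite disjoint union of such sets.

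For $N_b$ small, Lemma~\ref{regular} and the last assertion of Proposition~\ref{shift} give $\ind(K,L^{-1})=(-1)^n\#(K\cap B_{BS}\setminus\partial B)$ for the same sets $K$. Now apply Theorem~\ref{localization}.
\end{proof}

The blocks are homogeneous, so $f$ is also of torus type for $k\omega$ when $k>0$. The index theorem gives the following.

\begin{corollary}\label{ehrhart}
Suppose that $M$ is closed, and consider the polynomial $N(k)=\int_Me^{k\omega}\operatorname{Td}(M)$. For every integer $k\ge1$ the number of Bohr-Sommerfeld fibers of $L^k$ is $N(k)$, and the number of those over $B\setminus\partial B$ is $(-1)^nN(-k)$. Both numbers are independent of $f$ and of the prequantization.
\end{corollary}

\subsection{Counterexamples for other singularities}

\begin{example}[Hyperbolic singularities]\label{hyperbolic}
Let $\Sigma$ be a closed surface of genus three and area one, with a Morse function. Its product with the standard fibration of $T^{2n-2}$ is an integrable system whose singularities are non-degenerate, of corank one, and elliptic or hyperbolic. Its Riemann-Roch number is $1+(1-3)=-1$, which cannot be a number of fibers.
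\end{example}

\begin{example}[An isolated singular fiber]\label{ruled}
Let $M$ be the symmetric square of an elliptic curve, and let $\Sigma\subset M$ be the curve of pairs containing a fixed point. It is an ample elliptic curve with $\Sigma^2=1$. For $L=\mathcal O(\Sigma)$ we have $RR(M,L)=\chi(\mathcal O_M)+1=1$.

Let $s$ be the section defining $\Sigma$. Choose a positively curved metric on $L$ for which $-\log|s|^2$ is a Morse function on $M\setminus\Sigma$. The union $S$ of the stable manifolds of its gradient flow is compact and connected. Each of them is isotropic, and $s/|s|$ is parallel along it. By Biran's theorem \cite{Biran}, $M\setminus S$ is symplectomorphic to the standard open disc bundle over $\Sigma$ with fibers of area one. The rotation of the discs has a proper moment map $\mu$ onto $[0,1)$, with $\mu^{-1}(0)=\Sigma$.

Together with a circle fibration $\Sigma\to S^1$, the map $\mu$ gives a locally toric Lagrangian fibration $M\setminus S\to[0,1)\times S^1$. Sending $S$ to the point at infinity, we obtain a continuous fibration over a closed disc. It has connected isotropic fibers and only one interior singular value. There are two Bohr-Sommerfeld fibers, namely $S$ and one circle in $\Sigma$, whereas $RR(M,L)=1$.
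\end{example}

Theorem~\ref{localization} applies in both examples. We have not obtained a general formula for the local indices of such fibers.

\appendix
\section{Proof of Lemma~\ref{limit}}\label{appA}

In a box centered on $F_b$, fix a small $\delta'>0$. For $b'$ near $b$ let $\sigma(b')$ be the point over $b'$ with $u\ge0$ in each block $E$, and with $\Re P=\delta'$ and $z_1,\dots,z_m>0$ in each block $H_m$. We call $\sigma$ a {\it standard section}. It is smooth as a function of the real variables $u$, which may be given either sign, and of the non-elliptic coordinates of $b'$. The rank of $f$ at $\sigma(b)$ is the largest one on $F_b$.

\begin{proof}[Proof of Lemma~\ref{limit}]
Call the boxes chosen in Subsection~\ref{structure} {\it large}. In each of them, trivialize $L$ so that $\nabla=d-2\pi i\theta$ with $\theta=\frac12\sum\Im(\bar z\,dz)$, the sum being over all coordinates. The form $\theta$ vanishes along paths in $F_b$.

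Over $\Omega$ no wall function vanishes. So we can renumber the coordinates of each block $H_m$ in such a way that $|z_0|$ is the smallest modulus over $\Omega$. The fiber of a large box over $b'\in\Omega$ is then the product of a cube, with coordinates $\Re P$, and a torus, with angles $\arg u$ and $\arg z_j$ $(j\ge1)$.

Cover $F_b$ by finitely many {\it small} boxes $N_k$ centered on it, such that the union of any two which intersect lies in a large box. Let $\sigma_k$ be a standard section of $N_k$. Replace $\Omega$ by its intersection with a small convex neighborhood of $b$.

In a large box containing $N_k$, the angles of $\sigma_k$ extend continuously to $b$. For $\arg z_j$ this holds because $\sigma_k(b)$ has the largest rank, so that $z_j\ne0$ there. For an elliptic coordinate $u$, let $u'$ be the coordinate of $N_k$ belonging to the same face of $B$. By Hadamard's lemma $u\circ\sigma_k$ is $u'$ times a smooth function. This function does not vanish, since $|u|^2$ and $|u'|^2$ are defining functions of the same face.

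An {\it itinerary} is a cyclic sequence of small boxes in which consecutive ones intersect, with a choice of a large box containing each consecutive pair. Given an itinerary, join consecutive points $\sigma_k(b')$, $b'\in\Omega$, by paths which are linear in the cube coordinates and in some continuous lifts of the angles. This gives a continuous family of loops in the fibers over $\Omega$, in which the variations of the angles are bounded.

We claim that the integral of $\theta$ over each of these paths tends to $0$ as $b'\to b$. In a block $E$ this follows from $\theta=\frac12|u|^2d\arg u$. In a block $H_m$ we have
\[
2\theta=|z_0|^2\,d\arg P+\sum_{j\ge1}(|z_j|^2-|z_0|^2)\,d\arg z_j .
\]
The integral of the sum tends to $0$. Write $P=a+iq$, where $q$ is constant on the path and tends to $0$. Since $|z_0|^2\le|P|^{2/(m+1)}$, the integral of the first term is bounded by
\[
\int_{-\delta}^{\delta}(a^2+q^2)^{\frac1{m+1}}\frac{|q|\,da}{a^2+q^2},
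\]
which also tends to $0$. This proves the claim.

The holonomy of the family therefore converges to the product of the transition functions at the points $\sigma_k(b)$. This product is the holonomy of any loop in $F_b$ which joins these points successively inside the chosen large boxes.

Any loop in $F_{b'}$, for $b'\in\Omega\cup\{b\}$, can be divided into arcs lying in small boxes. By inserting paths traversed back and forth, we make it pass through the points $\sigma_k(b')$ of an itinerary. For $b'\in\Omega$ the loop is then homotopic to a member of one of our families. So the holonomy $e^{-2\pi i\la I(b'),l\ra}$ has a limit for every $l\in H_1(F_{b'};\Z)=\Z^n$. Since $\Omega$ is convex, $I$ itself has a limit. For $b'=b$ the same construction shows that the holonomies of the loops in $F_b$ are exactly the numbers $e^{-2\pi i\la I(b),l\ra}$.
\end{proof}

\section{Proof of Lemma~\ref{countable}}\label{appB}

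For non-degenerate singularities the action constructed below is that of \cite{Zung,MZ}.

\begin{proof}[Proof of Lemma~\ref{countable}]
Let $M_k$ be the set of points where $f$ has rank $k$. In a box centered at one of them, $M_k$ is the product of the blocks $H_0$. So $M_k$ is a symplectic submanifold of dimension $2k$.

Let $b\in Z$, let $k$ be the least rank on $F_b$, and take $x\in M_k\cap F_b$. The component of $M_k\cap F_b$ through $x$ is a compact orbit of the maps $\phi_\beta$, and hence a $k$-dimensional torus. So there are $k$ functions $H$ on $B$ near $b$ such that $\phi_{dH}(x)=x$ and the vectors $X_{dH}(x)$ are independent. We modify each $H$ so that its flow becomes periodic.

Put $\phi=\phi_{dH}$, and take a standard section $\sigma$ with small $\delta'$ in a box centered at $x$. In a block $H_m$ the flow of $\Im P$ changes $\Re P$ strictly monotonically away from the critical points. If $m\ge1$, one half of the trajectory of $\sigma(b)$ stays near $x$ and converges to a point of lower rank. The sign of $\Re P$ determines which half. Since $\phi$ fixes $x$, preserves the rank and commutes with the flow, $\Re P>0$ also at $\phi(\sigma(b))$. Hence $\phi(\sigma(b))$ is reached from $\sigma(b)$ by the flows of the model inside the box.

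The same is then true for $b'$ near $b$, with flow times which are smooth in the real variables $u$ and the non-elliptic coordinates. For the blocks $H_m$ this follows from the implicit function theorem. For a block $E$ it follows from Hadamard's lemma applied to $(u\circ\phi\circ\sigma)/u$. The flow times are even in each $u$, because $\phi$ commutes with the elliptic circle actions. By Whitney's theorem \cite{Whitney}, a smooth function which is even in $u$ is a smooth function of $u^2$. We thus obtain a smooth one-form $\beta$ near $b$ with $\phi_\beta\circ\sigma=\phi\circ\sigma$.

By \eqref{rigid}, $\phi_{dH-\beta}$ is the identity. Since $\phi_\beta^*\omega=\omega+f^*d\beta$, the form $\beta$ is closed. So $dH-\beta$ generates a Hamiltonian circle action near $F_b$. The vector $X_\beta(x)$ is the displacement from $\sigma(b)$ to $\phi(\sigma(b))$ in the blocks $H_0$, and it tends to $0$ with $\delta'$.

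For small $\delta'$ we obtain a chart of our atlas whose torus $T^k$ acts locally freely at $x$. Near $x$ its moment map is a submersion on $M_k$, and the level set through $x$ is $M_k\cap F_b$. This moment map is integral on $Z$. Hence some neighborhood of $x$ in $M_k$ meets $f^{-1}(Z)$ only in $F_b$. Since each $M_k$ is second countable, $Z$ is countable. Finally, a countable locally compact Hausdorff space has a basis of compact open sets.
\end{proof}

\end{document}
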